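# Conformal embeddings at rough boundaries: a sharp extension criterion and topological removability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frances proved that a conformal embedding between Riemannian manifolds of dimension n ≥ 3 extends to Lipschitz boundaries, and across closed sets of zero (n−1)-dimensional measure. We extend the first result to John domains, and give a sharp integral criterion for extension at a boundary point of an arbitrary domain. We extend the second result to a class of sets that includes sets of positive volume. For real-analytic metrics, every closed set of topological dimension at most n−2 is removable. We show that this fails for smooth metrics.

## 1. Introduction

Throughout, (L,g) and (N,h) are connected smooth Riemannian manifolds of the same dimension n ≥ 3. The set Ω ⊊ L is open and nonempty, and s: Ω → N is a conformal embedding. After conformal changes we may, and do, assume that g and h are complete. Nothing is assumed about the shape of s(Ω).

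### Previous results

If L = N = Sⁿ and Ω is connected, then s is a Möbius map by Liouville's theorem. For general metrics, the best results I know are the following.

* **Boundary extension.** Let Ω be relatively compact with Lipschitz boundary. Frances [F1, Theorems 1.5 and 1.6] proved that s extends to an open subset of ∂Ω, which it immerses onto ∂s(Ω). This subset is all of ∂Ω if s(Ω) is relatively compact.

* **Removable sets.** Let Ω = L∖E. Frances proved the conclusion of Theorem C below for compact L and dim_H E < n−1 [F1, Theorem 1.4], and later for any L when 𝓗ⁿ⁻¹(E) = 0 [F2]. Ikonen [I, Theorem 1.10] proved that sets removable for W^{1,n} functions are removable for finite-energy quasiregular maps, under curvature and injectivity radius bounds on the target. All these sets have zero volume.

### Definitions

Let d_Ω be the path distance in Ω, infinite between different components. Let Ω̂ be its completion, and call ∂ᵢΩ = Ω̂∖Ω the *inner boundary*. Put δ(x) = min{1, dist(x, L∖Ω)}.

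A point ξ ∈ ∂ᵢΩ is *regular* if, as x → ξ, the map s and all its partial derivatives in charts converge, and the limit of ds is invertible. It is *escaping* if s(x) leaves every compact set as x → ξ. Write R(s) for the set of regular points.

We use three geometric conditions.

* Ω is *John* if there is c ∈ (0,1] such that each x ∈ Ω is the initial point of a unit-speed path γ: [0,c] → Ω with δ(γ(t)) ≥ ct.
* Ω satisfies **(W)** if each z ∈ ∂Ω has a neighbourhood U and constants C, α > 0 with d_Ω(x,y) ≤ C d(x,y)^α for x,y ∈ U∩Ω.
* A closed set E is *non-separating* if U∖E is nonempty and connected for every nonempty connected open set U. By classical dimension theory this means that E has topological dimension at most n−2. The proofs use only the definition.

### New results

**Theorem A.** *Let Ω be relatively compact and John.*

1. *Every point of ∂ᵢΩ is regular or escaping. The set R(s) is open, and s extends to a proper surjection R(s) → ∂s(Ω) with finite fibres.*
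2. *If s(Ω) is relatively compact, then R(s) = ∂ᵢΩ, and |ds| is bounded above and away from zero.*
3. *If Ω also satisfies (W), then ∂ᵢΩ = ∂Ω. Near each regular point, s is the restriction of a C^∞ diffeomorphism between open subsets of L and N.*

All three parts apply to bounded uniform domains, which include Lipschitz domains and domains with fractal boundary. Parts 1 and 2 also allow slits and inward cusps.

A unit-speed path γ is *chord-arc* if |t−t′| ≤ M₀ d(γ(t),γ(t′)) for some constant M₀.

**Theorem B.** *Let Ω and s(Ω) be relatively compact, with no condition on their boundaries.*

1. *Suppose that a chord-arc path γ: (0,a] → Ω tends to ξ ∈ ∂ᵢΩ as t → 0, and that*
$$\int_0^a\Big(\frac{\delta(\gamma(t))}{t}\Big)^{n-1}\frac{dt}{t}=\infty .$$
*Then ξ is regular.*
2. *The sets R(s) and R(s⁻¹) are open and dense in the two inner boundaries, and s extends to a homeomorphism between them.*
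3. *If g and h are real-analytic and g is not conformally flat, then R(s) = ∂ᵢΩ.*
4. *The criterion in part 1 is sharp. Let θ: (0,1] → (0,1] be nondecreasing with ∫₀¹ θ(t)ⁿ⁻¹ dt/t < ∞. There are a bounded domain Ω ⊂ ℝⁿ, a chord-arc path γ with δ(γ(t)) ≥ tθ(t) for small t, and a conformal embedding s: Ω → S¹×Sⁿ⁻¹ such that s(γ(t)) has no limit as t → 0.*

By part 2, any two conformal compactifications of a Riemannian manifold agree on dense open subsets of their inner boundaries.

**Theorem C.** *Let Ω = L∖E with E closed and nowhere dense. Assume that either*

* *(a) Ω satisfies (W), or*
* *(b) g and h are real-analytic and E is non-separating.*

*Then s extends to a conformal embedding s′ of an open set Ω′ ⊃ Ω, and s′(x) leaves every compact set as x tends to a point of L∖Ω′. If L is compact, then s′(Ω′) = N. If L and N are both compact, then s′ is a conformal diffeomorphism L → N.*

If 𝓗ⁿ⁻¹(E) = 0, the usual radial projection argument gives d_Ω = d. So (a) contains Frances's theorems on embeddings.

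Case (a) also covers the set E = C×C×[0,1]ⁿ⁻² in a chart, where C is a Cantor set of positive length. This set has positive volume. To check (W), note that the points whose first two coordinates both lie outside C are dense. Any two of them can be joined outside E by changing one coordinate at a time.

In (b), topological dimension n−2 cannot be raised to n−1: cut a flat torus along a hypersurface and insert a collar. Analyticity cannot be dropped either.

**Theorem D.** *There are a non-separating compact set E ⊂ Sⁿ of Hausdorff dimension n−1, a smooth metric h on ℝⁿ that is Euclidean outside the open unit ball D, and a conformal embedding Sⁿ∖E → (D,h). Consequently, every n-manifold has a smooth metric for which it contains a conformal copy of Sⁿ∖E.*

Frances works with Cartan connections. We use instead the differential equation satisfied by the conformal factor. That equation and its prolongation are classical [BEG]. The idea of controlling conformal maps through curvature equations for the conformal factor appears in Schoen's work [S]. We do not treat other Cartan geometries.

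## 2. The scale function

Müller and Nardmann [MN] proved that every conformal class contains a complete metric with bounded curvature and positive injectivity radius. It can be chosen analytic if the class contains an analytic metric. Our statements are invariant under conformal changes of g and h. So we assume that both metrics have injectivity radius at least 1, and that their sectional curvatures and Schouten tensors P_g, P_h are bounded by 1.

Tensor norms are operator norms. For a compact set Z ⊂ N, let Zʲ denote its closed j-neighbourhood, which is compact.

Write s\*h = u⁻²g with u > 0, and set
$$w=|\nabla u|,\qquad H=\frac{w^2}{2u},\qquad A=s^*P_h-P_g .$$
The transformation law of the Schouten tensor, valid for n ≥ 3, gives
$$\nabla^2u=Hg+uA,\qquad |A|\le 1+u^{-2}. \tag{1}$$
The transformation law of the Levi-Civita connection gives
$$(\nabla ds)(X,Y)=-u^{-1}\,ds\big(du(X)Y+du(Y)X-g(X,Y)\nabla u\big).$$
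Hence, in charts, J = (s, ds, u, du) satisfies a closed system
$$\partial_iJ=\Phi_i(x,J). \tag{2}$$
The functions Φᵢ are smooth on {u > 0}. They are rational in ds, u, du and the 2-jets of g at x and of h at s(x).

Define
$$F=(1+u^2+w^2)^{1/2}\ge1,\qquad \rho=u/F\le 1 .$$
We call ρ the *scale function* of s. A direct computation shows that the scale function of s⁻¹ at s(x) is 1/F(x).

**Lemma 1.** *We have |∇ log u| ≤ 1/ρ, |∇ log F| ≤ 2/ρ and |∇ρ| ≤ 3. In particular, ρ extends continuously to Ω̂. If d_Ω(x,y) ≤ ρ(x)/6, then*
$$\tfrac12\le \frac{\rho(y)}{\rho(x)}\le\tfrac32,\qquad \tfrac12\le \frac{u(y)}{u(x)}\le2,\qquad d(s(x),s(y))<1. \tag{3}$$
*A point ξ ∈ ∂ᵢΩ is regular if and only if ρ(ξ) > 0. In that case there is an inner ball about ξ on which each partial derivative of s is bounded.*

*Proof.* The first bound says that w ≤ F. By (1), |∇²u| ≤ F²/u. Therefore
$$F|\nabla F|\le w\,(u+|\nabla^2u|)\le 2F^3/u,$$
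which is the second bound. The third follows from the first two. Integrating along paths, and using |ds| = 1/u, gives (3).

Suppose that ρ(ξ) > 0. On a small inner ball about ξ, the functions log u and log F are Lipschitz for d_Ω. So u, 1/u and w are bounded there, and s is Lipschitz. Since h is complete, s has a limit at ξ. On a smaller ball, J stays in a compact subset of the domain of (2). Differentiating (2) repeatedly bounds every derivative of J. Each derivative is then Lipschitz near ξ, and so converges. The limit of ds is invertible because u is bounded.

Conversely, at a regular point u has a finite positive limit and w has a finite limit. Hence ρ(ξ) > 0. ∎

The next lemma follows an argument of Whitney [W2].

**Lemma 2.** *Suppose that Ω satisfies (W), and let z ∈ ∂Ω. Exactly one point ξ ∈ ∂ᵢΩ lies over z. If ξ is regular, then near z the map s is the restriction of a smooth local diffeomorphism.*

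*Proof.* By (W), all sequences in Ω tending to z are Cauchy for d_Ω and are mutually equivalent. This proves the first claim.

Let ξ be regular, and let f be a partial derivative, of any order, of a component of s. For x ∈ Ω near z, let R_k f be f minus its Taylor polynomial of degree k at x. Then ∂ᵢR_k f = R_{k−1}∂ᵢf. Integrating along paths from x and inducting on k gives
$$|R_kf(y)|\le C_k\,d_\Omega(x,y)^{k+1}\le C_k'\,|x-y|^{\alpha(k+1)}$$
for x,y ∈ Ω near z.

Given m, choose k ≥ m with α(k+1) ≥ m+1. The terms of degree above m in the Taylor polynomial are O(|x−y|^{m+1}), so R_m f(y) = O(|x−y|^{m+1}). These estimates pass to the closure of Ω near z. They are the hypotheses of Whitney's C^∞ extension theorem [W1]. The extension has invertible differential at z. ∎

The functions u, w, H, F and ρ are defined for any germ of a conformal immersion.

**Lemma 3.** *Let g and h be analytic, and let K ⊂ L and Z ⊂ N be compact. There is a > 0 such that every conformal germ f at a point x ∈ K, with f(x) ∈ Z, extends to an analytic conformal immersion of the ball B(x, aρ(x)).*

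*Proof.* We may assume that K and Z lie in analytic charts. Fix κ > 0, small in terms of these charts, and put
$$\lambda=\kappa\rho(x),\qquad \mu=\kappa/F(x),\qquad \tilde f(y)=\frac{f(x+\lambda y)-f(x)}{\mu}.$$
This map is conformal from the metric with coefficients g_{ij}(x+λy) to the metric with coefficients h_{ij}(f(x)+μz). Its factor is ũ = u/u(x), so ũ(0) = 1 and |∇ũ(0)| ≤ κ.

The parameters (x, f(x), λ, μ) lie in the compact set K×Z×[0,κ]². The initial value J(0) for the rescaled system (2) lies in a fixed compact subset of {ũ > 0}. Hence there is a uniform a₀ > 0 such that
$$\dot J=\sum_i y_i\,\Phi_i(ty,J)$$
has a solution on 0 ≤ t ≤ 1 whenever |y| < a₀. Its value at t = 1 is analytic in y, and equals J(y) for small y. This extends f̃ analytically to |y| < a₀, with ũ > 0. The conformality equation persists by analyticity. ∎

## 3. The almost Möbius regime

Where w ≠ 0, define
$$v=\frac{\nabla u}{H},\qquad r=|v|,\qquad \nu=\frac vr,\qquad \eta=\frac{1+u^2}{w^2}.$$
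Put η = ∞ where w = 0. For an inversion of ℝⁿ with centre p, the function H is constant and v(x) = x−p. The quantity η will control the deviation from this model.

The definitions give
$$w=Hr,\qquad u=\frac{wr}2,\qquad \eta=\frac1{w^2}+\frac{r^2}4,\qquad \frac{\eta}{1+\eta}=\frac1{F^2}+\rho^2. \tag{4}$$
Since F² = w²(1+η), we also have
$$1\le w\le F\le \sqrt2\,w\quad\text{and}\quad 2\rho\le r\le3\rho\qquad\text{where }\eta\le1. \tag{5}$$

From (1) we get dH = A(∇u,·), and then
$$\nabla_Xv-X=\frac uH\big(AX-2\langle AX,\nu\rangle\nu\big).$$
Also u|A| ≤ 2ηH. Therefore
$$|\nabla v-\mathrm{Id}|\le2\eta,\qquad |\nabla\log H|\le 4\eta/r. \tag{6}$$

For M ≥ 1, put η_M = (100M)⁻⁴.

**Lemma 4.** *Let γ be a unit-speed path, defined on a compact interval I, along which η ≤ η_M. Suppose that*
$$|t-t'|\le M\big(r(t)+r(t')\big)\qquad(t,t'\in I). \tag{7}$$
*Then max H ≤ 2 min H along γ, and s∘γ has length less than 1.*

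*Proof.* Let r attain its minimum at t₀. Denote values at t₀ by r₀, w₀, H₀, and put q(t) = 1+|t−t₀|/r₀. By (7), r ≥ r₀q/(3M). So (6) gives
$$|\log (H/H_0)|\le 12M\eta_M\log q\le\tfrac12\log q .$$
It follows that w = Hr ≥ w₀q^{1/2}/(3M).

We have w₀⁻² ≤ η_M, r ≤ 2η_M^{1/2} and |I| ≤ 4Mη_M^{1/2}. Also ∫q⁻² dt ≤ 2r₀ and ∫q^{−3/2} dt ≤ 4r₀. Hence
$$\int_I\frac\eta r\,dt=\int_I\Big(\frac1{w^2r}+\frac r4\Big)dt\le(54M^3+2M)\,\eta_M<\frac{\log 2}4 .$$
With (6), this proves the first claim. The length of s∘γ is
$$\int_I\frac{2\,dt}{wr}\le72M^2\eta_M^{1/2}<1. \qquad ∎$$

The lemma uses only the germs of s along γ. So it also applies to analytic continuations of s.

**Gradient lines.** Consider an integral curve of ±ν on which η ≤ η₂. By (6), ±r′ ≥ 1/2. Thus (7) holds with M = 2, and Lemma 4 applies. Moreover ±w′ = H + uA(ν,ν) > 0.

We now use the injectivity of s. It gives
$$\int_{s^{-1}(Z)}u^{-n}\,d\mathrm{vol}_g\le \mathrm{vol}_h(Z)<\infty\qquad\text{for compact } Z\subset N. \tag{8}$$

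**Lemma 5.** *Let Z ⊂ N be compact.*

1. *Fix a > 0. On the set of x ∈ s⁻¹(Z) with δ(x) ≥ aρ(x), we have η(x) → 0 uniformly as ρ(x) → 0.*
2. *There is C ≥ 1 such that δ ≤ Cρ on s⁻¹(Z).*

*Proof.* (1) Let b = min{a, 1/6}. The ball B = B(x, bρ(x)) lies in Ω. By (3), s(B) ⊂ Z¹ and
$$\int_Bu^{-n}\ge c_n\,b^nF(x)^{-n}.$$
As ρ(x) → 0, the volume of B tends to 0. By (8) and the absolute continuity of the integral, F(x) → ∞ uniformly. Now use the last identity in (4).

(2) Suppose that s(x_k) ∈ Z and δ(x_k)/ρ(x_k) → ∞. Then ρ(x_k) → 0, and η(x_k) → 0 by part 1.

Follow −ν from x_k as long as η < η₂. Since r′ ≤ −1/2, this lasts for a time at most 2r(x_k) ≤ 6ρ(x_k) = o(δ(x_k)). The curve therefore stays in a compact subset of Ω, and it reaches a point y_k with η(y_k) = η₂.

At that point ρ(y_k) ≤ r(x_k) → 0 and δ(y_k)/ρ(y_k) → ∞. By Lemma 4, s(y_k) ∈ Z¹. This contradicts part 1 applied to Z¹. ∎

## 4. Proof of Theorem A

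The main step is to show that
$$\inf_{s^{-1}(Z)}\rho>0\qquad\text{for every compact }Z\subset N. \tag{9}$$

Suppose instead that s(x_k) ∈ Z and ρ_k = ρ(x_k) → 0. Let γ_k be a John path from x_k, and put t_k = ρ_k/6. By (3), s(γ_k(t_k)) ∈ Z¹. For t ≥ t_k,
$$\rho(\gamma_k(t))\le\rho_k+3t\le9t\le(9/c)\,\delta(\gamma_k(t)). \tag{10}$$

Let C be the constant of Lemma 5(2) for Z², and let M = C/c. By (10) and Lemma 5(1), there is τ ∈ (0,c], independent of k, with the following property: if t_k ≤ t ≤ τ and s(γ_k(t)) ∈ Z², then η(γ_k(t)) ≤ η_M. At such times we also have r ≥ ρ ≥ δ/C ≥ t/M.

So (7) holds, and Lemma 4 applies, on any interval [t_k,t] ⊂ [t_k,τ] that s∘γ_k maps into Z². The image path starts in Z¹ and has length less than 1, so it stays in the interior of Z². By continuity, Lemma 4 applies on all of [t_k,τ]. Using (3) and (5), we get
$$H(\gamma_k(\tau))\ge\tfrac12H(\gamma_k(t_k))\ge\frac1{2\,r(\gamma_k(t_k))}\ge\frac1{9\rho_k}\longrightarrow\infty .$$
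But γ_k(τ) lies in the compact subset {δ ≥ cτ} of Ω, on which H is bounded. This proves (9).

By (9) and Lemma 1, every non-regular point is escaping. The set R(s) = ∂ᵢΩ ∩ {ρ > 0} is open.

The space Ω̂ is compact. Indeed, for every t ∈ (0,c], each point of Ω lies within inner distance t of the compact set {δ ≥ ct}. By (9), the extension ŝ: Ω∪R(s) → N is therefore proper. Its image is closed, and so equals the closure of s(Ω). Since s is an open embedding, ŝ(R(s)) does not meet s(Ω). Hence ŝ(R(s)) = ∂s(Ω).

To bound the fibres, let ω_n be the volume of the Euclidean unit ball, and put
$$\Theta(\xi)=\liminf_{t\to0}\frac{\mathrm{vol}\{x\in\Omega: d_\Omega(x,\xi)<t\}}{\omega_nt^n}.$$
Following a John path for time t/3 from a point within t/3 of ξ shows that Θ(ξ) ≥ (c/3)ⁿ.

Let ξ₁,…,ξ_m be distinct points of ŝ⁻¹(y). For small t, the inner balls about ξ_j of radii u(ξ_j)t are disjoint. Their images under s are disjoint, lie in B(y,(1+o(1))t), and have volumes at least (Θ(ξ_j)−o(1))ω_n tⁿ. Thus ΣΘ(ξ_j) ≤ 1, and m ≤ (3/c)ⁿ. For a C¹ boundary Θ = 1/2, which recovers Frances's bound m ≤ 2. This proves part 1.

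If s(Ω) is relatively compact, no point escapes. Then u is continuous and positive on the compact space Ω̂, which proves part 2. Part 3 is Lemma 2. ∎

## 5. Proof of Theorem B

In parts 1–3, let Z be the closure of s(Ω).

### Part 1

Suppose that ρ(ξ) = 0, so that ρ(γ(t)) ≤ 3t. We will show that the integral converges. We are free to decrease a.

**Step 1: F is bounded along γ.** Work in a small convex chart about the limit of γ in L, in which the g-norm and the Euclidean norm differ by a factor at most 2. Where η ≤ 1, inequality (6) and r ≤ 2η^{1/2} give
$$\Big|\frac d{dt}\big(v(\gamma(t))-\gamma(t)\big)\Big|\le C(\eta+r)\le C'\eta^{1/2}.$$

Put M = 8M₀. Choose ε ∈ (0,η_M] with C′ε^{1/2} ≤ 1/(4M₀). On any interval where η ≤ ε, the chord-arc condition gives
$$|v(t)-v(t')|\ge\frac{|t-t'|}{4M_0}$$
in the Euclidean norm. So (7) holds on such intervals.

Decrease a so that ρ² ≤ ε/4 along γ. By (4), F ≤ F₀ := 2ε^{−1/2} wherever η ≥ ε.

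We cannot have η < ε on a whole interval (0,b). Otherwise H would be bounded there by Lemma 4. Then w = Hr would tend to 0 as t → 0, contrary to (5). So η ≥ ε at arbitrarily small times, and we may assume that a is one of them.

Each component of {η < ε} is now an interval (t₁,t₂) with t₁ > 0 and η = ε at both ends. Let H₀ be the minimum of H on [t₁,t₂]. At the ends, r = w/H ≤ F₀/H₀. By (7), t₂−t₁ ≤ 2MF₀/H₀. Since |r′| ≤ 2 by (6), we have r ≤ (1+4M)F₀/H₀ on the whole interval. Lemma 4 then gives w ≤ 2(1+4M)F₀. By (5), F is bounded along γ. Consequently
$$u(\gamma(t))=F\rho\le Ct. \tag{11}$$

**Step 2: the volume of a tube.** By Lemma 5(2), δ ≤ C₁ρ on Ω. Write δ_t = δ(γ(t)) and B_t = B(γ(t), δ_t/(6C₁)). By (3) and (11),
$$\frac{\delta_t^{\,n-1}}{t^n}\le\frac C{\delta_t}\int_{B_t}u^{-n}.$$
If x ∈ B_t, then δ(x)/2 ≤ δ_t ≤ 2δ(x). By the chord-arc condition, the set {t : x ∈ B_t} has diameter at most 4M₀δ(x). Fubini's theorem and (8) give
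$$\int_0^a\frac{\delta_t^{\,n-1}}{t^n}\,dt\le C\int_\Omega u^{-n}<\infty. \qquad ∎$$

### Part 2

Openness follows from Lemma 1. Let x ∈ Ω be close to ξ ∈ ∂ᵢΩ. A shortest geodesic from x to L∖Ω has length at most d_Ω(x,ξ). It defines a point ξ′ ∈ ∂ᵢΩ within distance 2d_Ω(x,ξ) of ξ. Parametrized from that end, it is chord-arc and satisfies δ(γ(t)) = t. So ξ′ is regular by part 1. Thus R(s) is dense, and the same argument applies to s⁻¹.

Near a regular point ξ, the map s is Lipschitz for the two inner distances. So it extends continuously, and sends ξ to a point ζ ∈ ∂ᵢs(Ω). The scale function of s⁻¹ at ζ is 1/F(ξ) > 0, so ζ ∈ R(s⁻¹). By symmetry and continuity, the two extensions are mutually inverse. ∎

### Part 3

Suppose that ρ(x_k) → 0 for some x_k ∈ Ω. We first produce conformal germs with ρ → 0 and η ≥ η₂, whose source and target points lie in fixed compact sets.

If η(x_k) ≥ η₂, take the germ of s at x_k. Otherwise follow −ν from x_k, continuing s analytically, as long as η < η₂. By Lemma 4, the image stays in Z¹ and 3ρ ≥ r = w/H ≥ 1/(2H(x_k)). So Lemma 3 always allows the continuation. Since r′ ≤ −1/2, within time 2r(x_k) we reach a germ with η = η₂ and ρ ≤ r(x_k) ≤ 3ρ(x_k).

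By (4), F is bounded along this sequence of germs. Rescale them as in Lemma 3. Then λ → 0, while μ stays bounded away from 0. Pass to a subsequence along which the parameters and initial values converge. The rescaled maps converge to a conformal immersion of a Euclidean ball into (N,h).

So the Weyl tensor of h, or its Cotton tensor if n = 3, vanishes on an open set. By analyticity it vanishes on N. The corresponding tensor of g then vanishes on Ω, and hence on L. This is a contradiction. So ρ is bounded below on Ω, and Lemma 1 applies. ∎

### Part 4

Put m = n−1 and ε_k = min{1, Λθ(e^{−k/2})} for k ≥ 0. Here Λ is a large constant depending only on n. The sequence ε_k is nonincreasing, and Σε_k^m < ∞.

**A chain of cubes.** Let ℓ be one of 1, 1/2, 1/4, …. A *block of mesh ℓ* is a slab [b,b+2ℓ]×[0,1]^{m−1} in ℝᵐ, tiled by two layers of cubes of side ℓ. List the cubes of the first layer in a snake order, so that consecutive cubes share a face, starting with the cube that touches the first axis. List the second layer in the reverse order.

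Stack blocks along the first axis, beginning with mesh 1. This gives a sequence of cubes Q₀, Q₁, … with disjoint interiors and sides ℓ_k. When a new block begins at index k, halve the previous mesh if ε_k is at most that half. Otherwise keep the mesh.

Then ℓ_k ≥ ε_k for all k. Also ℓ_k < 2ε_k, except possibly in the last block of each mesh. These last blocks have total volume at most 4. So the stack has finite volume, and hence finite length. Translate it so that its limiting face is {0}×[0,1]^{m−1}.

Let p: [0,∞) → ℝᵐ be piecewise linear, with p(k) the centre of Q_k. Up to similarity, a pair of consecutive cubes has only two possible shapes. In both, the segment joining the centres lies in the interior of the union. So there is κ = κ(n) > 0 with
$$B(p(\tau),\kappa\ell_k)\subset Q_k\cup Q_{k+1}\qquad(k\le\tau\le k+1).$$
Let ε(τ) be the piecewise linear function with ε(k) = ε_{k+1}. The open balls B_τ = B(p(τ), κε(τ)) then satisfy B_τ ∩ B_{τ+2j} = ∅ for all integers j ≥ 1.

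**The domain.** Set
$$\Omega=\{e^{-\tau}(z,1):\ \tau>0,\ z\in B_\tau\}\subset\mathbb R^n .$$
Let s be the projection to the Hopf manifold (ℝⁿ∖{0})/(x ∼ e²x) ≅ S¹×Sⁿ⁻¹. It is conformal, and it is injective on Ω by the disjointness just proved.

Let γ be the curve τ ↦ e^{−τ}(p(τ),1), parametrized by its arclength t from the origin. For large τ, both |p| and |p′| are bounded in terms of n. So the speed of this curve in τ is comparable to e^{−τ}, which is the speed of its last coordinate. Hence γ is chord-arc, and t is comparable to e^{−τ}.

For small t, with constants depending only on n,
$$\delta(\gamma(t))\ge c_1\,t\,\varepsilon(\tau+1)\ge c_1\Lambda\, t\,\theta\big(e^{-(\tau+3)/2}\big)\ge t\,\theta(t),$$
provided that Λ ≥ 1/c₁. Finally, s∘γ winds infinitely often around S¹, so it has no limit. ∎

## 6. Proof of Theorem C

Since Ω is dense, local continuous extensions of s are unique. So s has a largest extension to a conformal immersion s′: Ω′ → N, with Ω′ open in L.

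This extension is injective. Otherwise two disjoint open subsets of Ω′ would be mapped diffeomorphically onto the same open set. Their intersections with Ω would have dense open images in that set. These images would meet, contradicting the injectivity of s.

From now on, δ, ρ and the other functions refer to s′ and Ω′. We claim that for compact sets K ⊂ L and Z ⊂ N there is a > 0 with
$$\delta(x)\ge a\rho(x)\qquad\text{whenever } x\in K\cap\Omega'\text{ and } s'(x)\in Z. \tag{12}$$

In case (a), Lemma 1 and (W) show that ρ|_Ω extends continuously to L. By density, the extension agrees with ρ on Ω′. Near any point where it is positive, Lemma 2 gives a smooth extension of s, which is conformal by density. So ρ = 0 on L∖Ω′. Integrating |∇ρ| ≤ 3 along a shortest geodesic to L∖Ω′, and recalling that ρ ≤ 1, gives ρ ≤ 3δ.

In case (b), Lemma 3 shows that s′ is analytic. It also extends the germ of s′ at x to the ball B = B(x, aρ(x)), where we may take a ≤ 1. The set B∖E is connected and dense in B. By analyticity, the extension agrees with s on all of B∖E. Hence B ⊂ Ω′. This proves (12).

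Now suppose that x_k ∈ Ω′ tends to z ∉ Ω′, while s′(x_k) stays in a compact set Z. Apply (12) to the closed ball K of radius 2 about z, and to Z¹. It gives ρ(x_k) → 0. By Lemma 5(1), η(x_k) → 0.

Put r₁ = η₂^{1/2}, and follow +ν from x_k as long as r < r₁. Both w and r increase along this curve. So, for large k,
$$\eta=w^{-2}+r^2/4\le\eta(x_k)+\eta_2/4<\eta_2 .$$
The curve has length at most 2r₁ < 1, so it stays in K. By Lemma 4, its image stays in Z¹.

By (12) and (5), δ ≥ ar/3 along the curve. So it stays in a compact subset of Ω′, and it reaches a point y_k with r(y_k) = r₁. All the points y_k lie in the compact subset K∩{δ ≥ ar₁/3} of Ω′. But Lemma 4 gives
$$H(y_k)\ge\tfrac12 H(x_k)\ge\frac1{2\,r(x_k)}\longrightarrow\infty .$$
This contradiction proves the first assertion.

If L is compact, that assertion says that s′ is proper. Its image is then open and closed, so it is N. If N is compact too, the first assertion and the density of Ω′ force Ω′ = L. ∎

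## 7. Proof of Theorem D

We build Sⁿ∖E from balls joined by thin tunnels. Small perturbations of the target metric allow us to steer the images of the tunnels. These perturbations are conformal analogues of Volterra's dislocation loops.

Let G be the group of orientation-preserving Möbius maps of Sⁿ. In this section a *chart* is an orientation-preserving conformal local diffeomorphism into Sⁿ. By Liouville's theorem, two chart germs at a point differ by an element of G. In an oriented conformally flat manifold, chart germs can therefore be continued along any path.

**Lemma 6.** *Let (U,h) be connected, oriented and conformally flat, and let V ⊂ Sⁿ be open and connected. Let f₀, f₁ be chart germs at distinct points y₀, y₁ ∈ U, with f₀(y₀), f₁(y₁) ∈ V. Then there are a metric h′, a compact set T ⊂ U, and a path β from y₀ to y₁ in U∖T, such that:*

* *h′ is arbitrarily C^∞-close to h;*
* *T and the support of h′−h lie in a compact subset of U, which can be chosen to miss y₀, y₁ and any given finite union of smooth arcs;*
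* *U∖T is connected, and h′ is conformally flat on it;*
* *the continuation of f₀ along β, for the metric h′, takes its values in V and ends with f₁.*

*Proof.* Choose an embedded arc β₀: [0,1] → U from y₀ to y₁. Continue f₀ to a chart φ on a neighbourhood of β₀. Then f₁ = a₁φ for some a₁ ∈ G.

The group G acts transitively on Sⁿ with connected stabilizers. By lifting a path in V, we find a path a_t in G from the identity to a₁, with a_tφ(β₀(t)) ∈ V for all t.

Choose a fine subdivision 0 = t₀ < … < t_l = 1, and put b_i = a_{t_i}. Then b_i = b_{i−1} exp X_i with X_i small. If the subdivision is fine enough, the subarc β₀([t_{i−1},t_i]) has a neighbourhood W_i with
$$b_{i-1}\exp(\tau X_i)\,\varphi(W_i)\subset V\qquad(-1\le\tau\le2). \tag{13}$$

Choose disjoint open balls O_i ⊂ W_i, centred at interior points p_i of these subarcs. In O_i choose a closed coordinate ball D_i that misses β₀ and the given arcs. Let S_i be a small round (n−2)-sphere in the interior of D_i.

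There is a smooth map ψ_i: O_i∖S_i → ℝ/ℤ that has degree one on a meridian of S_i and vanishes outside a compact subset of int D_i. Indeed, in suitable coordinates S_i is the zero set of |x|²−1+2√−1·x_n. Take the argument of this function divided by 2π, and cut it off in the region |x| > 1, where it has a real lift.

Choose a loop c_i in O_i∖S_i, based at p_i, on which ψ_i has degree one. Choose a closed tubular neighbourhood T_i ⊂ int D_i of S_i that misses c_i.

For an integer k, consider the locally defined maps
$$z\longmapsto\exp\big(\tilde\psi_i(z)X_i/k\big)\,\varphi(z), \tag{14}$$
where ψ̃_i is a local real lift of ψ_i. Changing the lift composes (14) with an element of G. For each fixed local lift, (14) converges smoothly to φ as k → ∞.

For large k, these maps therefore define a flat conformal structure on O_i minus a thinner tube about S_i. It converges smoothly to the class of h, and equals that class outside a compact subset of int D_i. Represent it by the metric with the same volume form as h, and interpolate with h inside T_i using a fixed cutoff. This defines h′, and h′ → h smoothly as k → ∞. Put T = ⋃T_i. The set U∖T is connected because the S_i have codimension two.

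Let β follow β₀, making k turns around c_i when it reaches p_i. By induction, the continued chart is b_{i−1}φ on arrival at p_i. During the turns it is b_{i−1} composed with (14), where ψ̃_i runs from 0 to k. For large k, the ratio ψ̃_i/k stays in [−1,2]. After the turns the chart is b_iφ. By (13), the values stay in V throughout. The final chart is b_lφ = f₁. ∎

### The construction

A *stage* consists of the following data:

* a compact smooth n-dimensional submanifold with boundary K ⊂ Sⁿ;
* a compact set T ⊂ D;
* a metric h on ℝⁿ that is Euclidean outside a compact subset of D and conformally flat off T;
* an orientation-preserving conformal embedding s of a neighbourhood of K into (D∖T, h).

We require that U = D∖(T∪s(K)) be connected. We start with K = T = ∅ and the Euclidean metric. The next two operations enlarge K, and leave s unchanged near the old K and h unchanged near its image.

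**Adding balls.** Fix an integer j ≥ 1. Triangulate Sⁿ∖int K. Inside each open n-simplex, choose a smooth closed topological ball that contains all of the simplex except a very thin neighbourhood of its boundary. Add these balls to K.

The (n−1)-skeleton has Hausdorff dimension n−1. So we can arrange that the complement of the interior of the new K is covered by sets A_i with
$$\sum_i(\operatorname{diam}A_i)^{\,n-1+1/j}<1/j. \tag{15}$$
Each added ball is a proper compact subset of Sⁿ, so a Möbius map makes it as small as we like. Using charts, embed the balls conformally and disjointly in U. This extends s. The new U is connected.

**Adding tunnels.** Let B ⊂ Sⁿ be an open round ball, and let x, y ∈ B∩int K. We enlarge K so that x and y are joined in B∩int K, changing h arbitrarily little.

Take an embedded arc in B from x to y that is transverse to ∂K. It has finitely many subarcs outside K. We replace them one at a time. Let α be one of them. Remove from B the set K and the other subarcs, and let V be the component of the remainder that contains the interior of α.

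The map s is defined on two short end pieces of α, and maps them into U, apart from the endpoints of α. Apply Lemma 6 to the germs of s⁻¹ at the images of the inner ends of these pieces. Keep the perturbation away from the images of the pieces, and add the new compact set to T.

Joining the images of the end pieces to the path from Lemma 6 gives a path β. It has its ends on s(∂K) and its interior in the new U. The chart s⁻¹ continues along β. It carries β to a path α′ that has the same ends as α and has its interior in V.

We may take β smooth. Among paths that are fixed near their ends, embeddings are C¹-open, and they are dense because n ≥ 3. The continued chart matches small perturbations of β with small perturbations of α′. Perturb first so that α′ is embedded, and then by a smaller amount so that β is embedded too.

The inverse of the continued chart now extends s to a conformal immersion near K∪α′. This extension is injective on the compact set K∪α′. It is therefore an embedding on a neighbourhood of that set.

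Attach to K a thin 1-handle along α′, inside this neighbourhood and away from the other subarcs, and round the corners. This removes from U a tubular neighbourhood of an arc. Since n ≥ 3, U stays connected.

**The limit.** Fix a countable base of round balls B, and a countable dense subset of Sⁿ. List the triples (B,x,y), with x,y ∈ B in this subset, so that each triple occurs infinitely often.

At step j, add balls so that (15) holds. Then, if both points of the j-th triple lie in int K, add tunnels for that triple. Make the total change of the metric at step j smaller than 2^{−j−1} in the Cʲ norm.

The metrics converge smoothly to a Riemannian metric h that is Euclidean outside D. Let K_j be the set obtained at step j, and put Ω = ⋃ int K_j. Later steps change neither the map on K_j nor the metric on its image. So the maps define a conformal embedding s: Ω → (D,h).

Let E = Sⁿ∖Ω. By (15), dim_H E ≤ n−1, so Ω is dense. For each basic ball B, every component of B∩Ω contains a point of the countable dense set. Any two such points are joined in B∩Ω at some step. So B∩Ω is connected. Using chains of basic balls, we conclude that E is non-separating.

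If dim_H E were less than n−1, then Ω would satisfy (W). Theorem C would then make s(Ω) dense in ℝⁿ, whereas s(Ω) ⊂ D. So dim_H E = n−1.

Finally, any n-manifold has a metric that is Euclidean on a coordinate ball of radius 2. Replace it by h on the unit ball. ∎
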